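\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\E{\mathbb E}
\def\L{\mathcal L}\def\Re{\mathcal R}\def\HH{\mathcal H}
\newcommand{\dtp}[1]{\langle #1\rangle}

\title{Stability of stochastic endotactic networks is decidable in two dimensions and undecidable in three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The chemical recurrence conjecture, now a theorem, states that the Markov chain of a weakly reversible reaction network is positive recurrent. In the larger class of endotactic networks the chain can be transient, and we ask when this happens. For two species we give a finite combinatorial criterion that is necessary and sufficient for positive recurrence, with finite mean reaction rate, under all bounded state-dependent perturbations of the rate constants. For three species no such criterion exists: positive recurrence is undecidable, even for strongly endotactic networks with inflow and outflow of every species whose behavior does not depend on the rate constants. Finally, in any dimension, bimolecular endotactic networks in which all species degrade are positive recurrent.
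\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The rate constants of the reactions in a living cell are rarely known and rarely constant. Chemical reaction network theory therefore tries to read the long-time behavior of a system off its list of reactions alone. For the stochastic model, a Markov chain counting the molecules of each species, the first question of this kind is whether a stationary regime exists.

For the deterministic model the guiding notion is that of an \emph{endotactic} network, one whose dominant reactions point inwards. Endotactic networks with two species are permanent \cite{CNP}, and so are strongly endotactic networks with any number of species \cite{GMS}. Both results allow the rate constants to vary between positive bounds.

For the stochastic model, attention has centered on the subclass of weakly reversible networks. Their positive recurrence was conjectured in \cite{AK}, proved for two species in \cite{AACLM}, and then proved in every dimension in \cite{CC,PDZL}. Weak reversibility, however, can be destroyed by a single irreversible step, and the deterministic theory is a poor guide to what lies beyond it: strongly endotactic networks with two species can be transient or explosive \cite{AM,ACKN}. The search for general structural conditions, described as wide open in \cite{AACLM}, thus leads to the following question.

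\begin{problem}
Which endotactic networks are stochastically stable? Can this be determined from the network?
\end{problem}

This paper gives a necessary and sufficient condition for two species, and shows that no effective one exists for three.

\subsection{Notation}
A reaction network on species $S_1,\dots,S_d$ is a finite set $\Re$ of reactions $y_r\to y_r'$, with \emph{source} $y_r\in\Z^d_{\ge0}$, product $y_r'\in\Z^d_{\ge0}$ and $\zeta_r=y_r'-y_r\ne0$. It is \emph{weakly reversible} if every reaction lies on a directed cycle of reactions. We write $|x|$ for the $\ell^1$ norm, and fix an integer $K_0$ larger than every coordinate of every $y_r$ and $y_r'$. Positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to such constants.

\begin{definition}
A network is \emph{$w$-endotactic} if for every $r$ with $\dtp{w,\zeta_r}>0$ there is an $r'$ with
\begin{equation}\label{e:endo}
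\dtp{w,\zeta_{r'}}<0\qquad\text{and}\qquad\dtp{w,y_{r'}}>\dtp{w,y_r}.
\end{equation}
It is \emph{endotactic} if this holds for all $w\in\R^d$, and \emph{endotactic at infinity} if it holds for all $w\in\R^d_{\ge0}$. It is \emph{strongly endotactic} if, for every $w\neq0$, the reactions maximizing $\dtp{w,y_r}$ satisfy $\dtp{w,\zeta_r}\le0$, at least one of them strictly.
\end{definition}

Weakly reversible networks and strongly endotactic networks are endotactic \cite{CNP,GMS}.

\begin{example}[Main example]
The network
\begin{equation}\label{e:example}
0\to2A+B\to4A+4B\to A
\end{equation}
is strongly endotactic, yet its Markov chain is transient \cite{ACKN}.\hfill$\triangle$
\end{example}

\subsection{Stochastic model}
As in \cite{CC}, we let the rate constants depend on the state. An \emph{admissible kinetics} is a family of rates
\[
\lambda_r(x)=\kappa_r(x)\prod_{i=1}^d x_i(x_i-1)\cdots(x_i-y_{r,i}+1),
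\]
whose \emph{coefficients} $\kappa_r(x)$ are bounded above and away from zero. Constant coefficients give mass-action kinetics. The chain $X$ has generator $\L f(x)=\sum_r\lambda_r(x)(f(x+\zeta_r)-f(x))$ and total rate $\lambda=\sum_r\lambda_r$. Its jump chain is denoted by $Y$. The communicating classes do not depend on the kinetics. Finite classes pose no problem, so $S$ always denotes an infinite closed communicating class.

\begin{definition}
A network is \emph{robustly stable} on $S$ if $Y$ is positive recurrent on $S$ for every admissible kinetics. Equivalently, for every admissible kinetics, $X$ is positive recurrent on $S$ and its stationary law $\pi$ satisfies $\sum_x\pi(x)\lambda(x)<\infty$.
\end{definition}

\subsection{The main results}\label{s:main}
We first describe the criterion for $d=2$. We do so along the horizontal axis. The vertical axis is treated by exchanging the species.

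Write states as $(a,b)$, call $b$ the \emph{height}, and put $y_r=(p_r,q_r)$ and $\zeta_r=(u_r,v_r)$. Let $\HH$ be the set of heights shared by infinitely many states of $S$. For each $b\in\HH$ and each $r$ with $q_r\le b$, draw an edge $e=(b,r)$ from $e^-=b$ to $e^+=b+v_r$. Its \emph{displacement} is $u_r$, and the displacement of a walk is the sum over its edges. Given $\phi:\HH\to\Z$, define the \emph{level} of $e=(b,r)$ by
\[
\ell(e)=\phi(b)+p_r,
\]
and call $e$ \emph{open} if $\ell(e)\ge0$. A \emph{sink} is a strongly connected component of the graph of open edges that no open edge leaves. It is \emph{neutral} if all its open closed walks have displacement zero. Now run the following procedure.
\begin{enumerate}
\item Start with $\phi(b)=-\max\{p_r:q_r\le b\}$.
\item As long as there is a neutral sink, choose one and \emph{raise} it: add $1$ to $\phi$ on it.
\end{enumerate}
The procedure stops (Lemma~\ref{l:stop}). Informally, the edges open at the start are the likely jumps when $a$ is large. A neutral sink is a trap in which the chain makes no horizontal progress, and raising it means waiting $a$ times longer there, so that slower reactions become visible.

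Let $m=\max_rp_r$ and $\Re^*=\{r:p_r=m\}$. Among the $r\in\Re^*$ with $v_r\ne0$, consider those with the largest $q_r$. The axis is \emph{repelling} if such reactions exist and all of them have $v_r>0$.

\begin{definition}
A \emph{pump} is a sink of the final graph that contains an open closed walk of positive displacement. If the axis is repelling, we also require the sink to be finite.
\end{definition}

\begin{theorem}\label{t:two}
For a two-species network that is endotactic at infinity, the following are equivalent.
\begin{enumerate}
\item[(i)] The network is robustly stable on $S$.
\item[(ii)] For every admissible kinetics, $X$ is non-explosive and positive recurrent on $S$, and $\sum_x\pi(x)e^{\theta|x|}<\infty$ for some $\theta>0$.
\item[(iii)] Neither axis has a pump.
\end{enumerate}
In particular, robust stability is decidable for such networks when $S=\Z^2_{\ge0}$.
\end{theorem}

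\begin{example}[continued]
For \eqref{e:example}, build the graph on all heights. Along the horizontal axis the only sink is the cycle $0\to1\to4\to0$. Its displacement is $2+2-3=1$, so it is a pump. Compare the network $0\to A+B\to3A+2B\to0$ of \cite{AACLM}. There the sink $0\to1\to2\to0$ has displacement $1+2-3=0$ and is raised. This opens a second edge $1\to2$, of displacement $1$, and the procedure stops without a pump.\hfill$\triangle$
\end{example}

One more species changes the situation completely.

\begin{theorem}\label{t:three}
From any register machine $M$ one can compute two strongly endotactic networks $G_M,G_M'$ on three species, both containing $0\rightleftharpoons S_i$ for $i=1,2,3$, with the following property. If $M$ halts when started with empty registers, then $G_M$ is robustly stable on $\Z^3_{\ge0}$ and $G_M'$ is explosive for every admissible kinetics. If $M$ does not halt, the roles of $G_M$ and $G_M'$ are exchanged.
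\end{theorem}

Thus robust stability, positive recurrence, recurrence and non-explosion are all undecidable for these networks. For the last three properties it does not matter whether the rate constants are given or quantified over. Moreover, neither the stable networks nor the unstable ones are recursively enumerable. Every family of sufficient conditions with checkable certificates therefore misses some stable three-species network.

The networks of Theorem~\ref{t:three} have sources of high order. For the molecularity usual in chemistry there is a positive answer in every dimension.

\begin{theorem}\label{t:bi}
Consider a network on any number of species that is endotactic at infinity, satisfies $|y_r|\le2$ for all $r$, and contains $S_i\to0$ for every $i$. Then conclusion \textup{(ii)} of Theorem~\ref{t:two} holds.
\end{theorem}

Weakly reversible networks have no pumps (Lemma~\ref{l:wr}), so Theorem~\ref{t:two} contains the main theorem of \cite{AACLM}. Its necessity part uses state-dependent coefficients. For constant coefficients we claim only that (iii) is sufficient. Networks with one-dimensional stoichiometric subspace were classified in \cite{WX}, and \cite{AL} gives sufficient conditions in the plane under separate hypotheses at the boundary. Statements of the type of Theorem~\ref{t:bi}, with suitable outflows added, were known for binary weakly reversible networks with one linkage class \cite{AK} and for strongly endotactic networks \cite{ACKN}. First-order endotactic networks are treated in \cite{Xu}.

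Theorems~\ref{t:two} and~\ref{t:three} parallel the theory of homogeneous random walks in an orthant, where stability has explicit criteria in low dimension \cite{FMM} and is undecidable in general \cite{Gam}. The idea of simulating a counter machine by making wrong zero tests unlikely appears in \cite{SCWB}, and in \cite{FHY}, where a property called decisiveness is shown to be undecidable for Petri nets with polynomial weights. Theorem~\ref{t:three} requires in addition that the simulation fit into three species, be compatible with deterministic permanence, and recover from errors in every state.

\subsection{A detailed outline of the proof}
Theorems~\ref{t:two} and~\ref{t:bi} rest on a standard form of Foster's criterion.

\begin{lemma}\label{l:foster}
Fix an admissible kinetics and a function $W(x)\ge e^{c|x|}$. Suppose that for all but finitely many $x\in S$ the chain $Y$ started at $x$ has a stopping time $\nu\ge1$ with
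\[
\E_x\nu\le|x|^C,\qquad\max_{j\le\nu}|Y_j|\le C|x|,\qquad\E_xW(Y_\nu)\le(1-|x|^{-C})W(x).
\]
Then $X$ is non-explosive and positive recurrent on $S$, and $\pi$ has a finite exponential moment.
\end{lemma}
\begin{proof}
For small $\theta>0$ and $x$ outside a finite set $F$, the hypotheses give
\[
\E_xW(Y_\nu)+\E_x\sum_{j<\nu}e^{\theta|Y_j|}\le W(x).
\]
By iteration, the expected sum of $e^{\theta|Y_j|}$ before $Y$ hits $F$ is at most $W(x)$. As $F$ has finitely many neighbors, $Y$ is positive recurrent and its stationary law $\pi_Y$ integrates $e^{\theta|x|}$. Recurrence of $Y$ excludes explosion. Finally, $\pi$ is proportional to $\pi_Y/\lambda$, and $\lambda\ge c$ on $S$.
\end{proof}

In the next three propositions the network is as in Theorem~\ref{t:two}.

\begin{proposition}\label{p:drift}
Suppose that the horizontal axis has no pump, and fix an admissible kinetics. There is an $L$ with the following property. Start $X$ at $(n,b_0)\in S$, with $b_0<K_0$ and $n$ large, and let $\sigma$ be its exit time from $\{|a-n|<L,\ b\le\log^2a\}$. Then $\E[X_1(\sigma)-n]\le-1$, and the mean number of jumps up to $\sigma$ is at most $n^C$.
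\end{proposition}

\begin{proposition}\label{p:pump}
If the horizontal axis has a pump, the network is not robustly stable on $S$.
\end{proposition}

\begin{proposition}\label{p:bulk}
For every $\theta>0$ there is a function $W(x)\ge e^{\theta|x|/2}$ with $W(a,b)=W(b,a)$ such that:
\begin{enumerate}
\item[(a)] for each admissible kinetics, $\L W\le-cW$ at all but finitely many $(a,b)\in S$ with $a,b\ge K_0$;
\item[(b)] $W(a,b)\sim e^{\theta a}$ as $a\to\infty$, uniformly for $b\le2\log^2a$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:two}]
The rates grow polynomially, so (ii) implies (i). By Proposition~\ref{p:pump}, (i) implies (iii). Assume (iii) and fix the kinetics. In Proposition~\ref{p:drift} we have $|X_1(\sigma)-n|\le L+K_0$, so for small $\theta$
\[
\E e^{\theta(X_1(\sigma)-n)}\le1-\theta+\theta^2(L+K_0)^2\le1-\theta/2 .
\]
Choose $\theta$ so that this holds along both axes, and take $W$ from Proposition~\ref{p:bulk}. Lemma~\ref{l:foster} now applies. Near the axes we use the jumps up to $\sigma$ and (b). Elsewhere we use a single jump and (a), since $\E_xW(Y_1)-W(x)=\L W(x)/\lambda(x)$. This proves (ii). Decidability is Lemma~\ref{l:effective}.
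\end{proof}

\subsection{Outline of the paper}
Section~\ref{s:levels} studies the raising procedure. It is a version of the Freidlin--Wentzell hierarchy \cite{FW}, which was brought to this boundary layer in \cite{AACLM}. Section~\ref{s:flows} proves Propositions~\ref{p:drift} and~\ref{p:pump}, using limits of occupation measures in place of exit estimates. Section~\ref{s:bulk} proves Proposition~\ref{p:bulk}. Sections~\ref{s:three} and~\ref{s:bi} prove Theorems~\ref{t:three} and~\ref{t:bi}, and do not depend on Sections~\ref{s:levels}--\ref{s:bulk}.

\section{Boundary layer: levels and sinks}\label{s:levels}

Call a height \emph{low} if $b<K_0$ and \emph{high} otherwise. Call a reaction \emph{vertical} if $u_r=0$, and \emph{upward} or \emph{downward} if $v_r>0$ or $v_r<0$. Open edges stay open. At a high height that has not been raised, the open edges are exactly those of $\Re^*$. Let $y^*=(m,q^*)$ be the lexicographically largest source. Taking $w=(1,0)$ and $w=(1,\varepsilon)$ in \eqref{e:endo} gives
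\begin{equation}\label{e:top}
u_r\le0\ \text{ for }r\in\Re^*,\qquad\text{and every vertical reaction with source $y^*$ is downward.}
\end{equation}
Since $S$ is closed, all edges end in $\HH$. Since two states of $S$ with the same height communicate, every $b\in\HH$ lies on a closed walk of nonzero displacement.

\begin{lemma}\label{l:cycles}
At every stage, each edge of level $j\ge1$ lies on a closed walk whose edges have level at least $j$, and each closed walk of edges of positive level has displacement zero. In particular, for every edge,
\begin{equation}\label{e:level}
\ell(e)\le\phi(e^+)+m .
\end{equation}
\end{lemma}
\begin{proof}
At the start no level is positive. Raising a neutral sink $\Gamma$ adds $1$ to the levels of the edges that start in $\Gamma$, and changes no other level. Every open edge starting in $\Gamma$ lies on an open closed walk, and every open closed walk meeting $\Gamma$ stays in $\Gamma$ and has displacement zero. So both properties persist. If $\ell(e)\ge1$, then some edge from $e^+$ has level at least $\ell(e)$, which gives \eqref{e:level}. Otherwise \eqref{e:level} follows from $\phi\ge-m$.
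\end{proof}

We speak of the \emph{ladder case} if all reactions of $\Re^*$ are vertical and $\Re^*$ contains an upward reaction $r^+$ and a downward reaction $r^-$. In this case the high heights fall into finitely many \emph{ladders}, their residue classes modulo $v_{r^+}|v_{r^-}|$. Any two heights in a ladder are joined by walks of vertical edges that are open from the start, so each ladder is raised as a whole.

\begin{lemma}\label{l:stop}
Outside the ladder case, every neutral sink is finite. In all cases, every neutral sink contains a low height, and the procedure stops after finitely many steps.
\end{lemma}
\begin{proof}
Consider the first stage with an infinite neutral sink. Only finitely many heights have been raised, so strong connectivity forces $\Re^*$ to contain an upward reaction $r^+$ and a downward reaction $r^-$. Each $r\in\Re^*$ then occurs in a closed walk made of $r,r^+,r^-$ at a great height in the sink. By \eqref{e:top} and neutrality, $u_r=0$. This is the ladder case.

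Suppose that a neutral sink has only high heights. Then $\Re^*$ has no downward reaction. So the sink is finite, and hence $\Re^*$ has no upward reaction either. The reactions of $\Re^*$ then give loops of nonzero displacement, a contradiction.

Finally, let $b$ lie on a closed walk of length $k$ and nonzero displacement. By \eqref{e:level}, $\phi(e^+)\ge\phi(e^-)-m$ for every edge. If $\phi(b)>km$, all edges of the walk would have positive level, contradicting Lemma~\ref{l:cycles}. So each low height is raised only finitely often.
\end{proof}

Except in Lemmas~\ref{l:effective} and~\ref{l:wr}, $\phi$ now denotes the final function. It is bounded, and no sink is neutral. A \emph{cell} is a component of the graph of edges of positive level. Cells are strongly connected by Lemma~\ref{l:cycles}. An unraised height is a cell by itself, and the cell of a raised height contains a low height. For a function $g$ on heights and $e=(b,r)$, put
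\[
\delta_g(e)=u_r+g(e^+)-g(e^-).
\]
The sum of $\delta_g$ over a closed walk is its displacement.

\begin{lemma}\label{l:potential}
There is a bounded function $f$, zero at unraised heights, with $\delta_f=0$ on all edges of positive level. If $U$ is a union of sinks without open closed walks of positive displacement, there is a bounded function $g$ on $U$ with $\delta_g\le0$ on all open edges in $U$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:cycles}, $f$ can be defined cell by cell. It is bounded because either finitely many heights are raised, or $f$ is constant on each ladder.

Let $g(b)\ge0$ be the supremum of the displacements of the open walks from $b$, including the empty one. It suffices to show that $g$ is bounded. Erasing loops does not decrease displacement. Outside the ladder case only finitely many open edges have positive displacement, and we are done. In the ladder case, a segment between two visits to the same ladder can be closed by vertical open edges, so its displacement is nonpositive. Discarding such segments and loops leaves a bounded number of edges.
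\end{proof}

\begin{lemma}\label{l:effective}
When $\HH=\Z_{\ge0}$, there is an algorithm that runs the procedure and finds the pumps.
\end{lemma}
\begin{proof}
In the ladder case, collapse each ladder to a point. The result is a finite graph with the same sinks and the same displacements of closed walks.

Otherwise, at a given stage, choose $H\ge K_0$ above all raised heights. Finite sinks containing a low height lie in $[0,H+K_0]$, and infinite sinks are not neutral. A sink is infinite exactly when it has a high height and $\Re^*$ has an upward reaction. An open closed walk of positive displacement visits a low or raised height, so pumps, like neutral sinks, contain low heights.

If $\Re^*$ has no downward reaction, then by induction no high height is raised or leads to a low one by an open walk, and only low heights matter. If $\Re^*$ has a downward reaction, every height leads to a low one, and it suffices to know the open walks between heights in $[0,H+K_0]$. The steps of such a walk above $H$ belong to $\Re^*$ and can be reordered. Keep the last step of each excursion above $H$ in place. Among the others, as long as there is a choice, go up from heights at most $H+K_0$ and down from the rest. This gives a walk in $[0,H+2K_0]$ with the same ends and displacement. All questions thus reduce to a finite graph.
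\end{proof}

\begin{lemma}\label{l:wr}
A weakly reversible network has no pump.
\end{lemma}
\begin{proof}
We show that at every stage $\delta_\phi=0$ on edges of positive level, and that this implies $\delta_\phi\le0$ on all open edges. The latter excludes pumps. A cycle of reactions through $r$ gives a closed walk through $e=(b,r)$, and consecutive edges $e_1,e_2$ of this walk satisfy $\ell(e_2)-\ell(e_1)=\delta_\phi(e_1)$. If $\ell(e)=0<\delta_\phi(e)$, the next edge has positive level. Then so do all later ones, including $e$, which is absurd. So $\delta_\phi\le0$ on open edges. Hence $\delta_\phi=0$ on the open edges of a neutral sink, and raising the sink preserves the first assertion.
\end{proof}

\section{Boundary layer: occupation measures and drift}\label{s:flows}

\subsection{Preparatory estimates}
We argue by compactness. An \emph{experiment} is a sequence, indexed by $n\to\infty$, of admissible kinetics, initial states in $S$ with a fixed height in $\HH$, and stopping times $\sigma>0$ at which $X$ jumps, such that:
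\begin{itemize}
\item the number of jumps up to $\sigma$ has finite mean, and $X$ stays in $\{a\ge n/2,\ b\le\log^2a\}$ before $\sigma$;
\item for some $K$ independent of $n$, all coefficients are at most $K$ and all edges of positive level are \emph{sustained}, meaning that their coefficients are at least $1/K$ for all $a$ and $n$.
\end{itemize}
All constants below are independent of $n$. Let $T(a,b)$ be the mean time spent at $(a,b)$ before $\sigma$. Let the \emph{flow} $J(e)$ be the mean number of jumps along $e$ up to $\sigma$. Put
\[
\Delta=X_1(\sigma)-X_1(0),\qquad t(b)=\sum_aT(a,b)\,a^{-\phi(b)},\qquad\Theta=\sum_bt(b)(1+b)^{q^*}.
\]
For fixed $n$, the weight $a^{-\phi(b)}(1+b)^{q^*}$ is at most a multiple of $\lambda(a,b)$, so $\Theta<\infty$. For $e=(b,r)$ we have
\begin{equation}\label{e:rate}
J(e)=\sum_aT(a,b)\lambda_r(a,b),\qquad\lambda_r(a,b)\asymp\kappa_r(a,b)\,a^{-\phi(b)}a^{\ell(e)}(1+b)^{q_r}.
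\end{equation}
The flows into and out of any set of heights differ by at most $1$. We call this \emph{balance}. For bounded $g$, telescoping gives
\begin{equation}\label{e:telescope}
\E\Delta=\sum_eJ(e)\delta_g(e)+O(1).
\end{equation}
The experiment is \emph{tight} if $\sum_b2^bt(b)=O(\Theta)$. In that case
\begin{equation}\label{e:cap}
\sum_{(a,b):\ b\ge\frac12\log^2a}T(a,b)\,a\,\lambda(a,b)=o(\Theta).
\end{equation}

\begin{lemma}\label{l:tight}
Suppose that there is a downward reaction $r^\dagger\in\Re^*$ with the following property for large $n$. At all visited states above some fixed height, $\kappa_{r^\dagger}\ge1/K$ and the upward reactions of $\Re^*$ have total rate at most $2^{-K_0-3}\lambda_{r^\dagger}$. Then the experiment is tight.
\end{lemma}
\begin{proof}
Put $\psi=\phi+m\ge0$. For a large constant $H$, let
\[
\Lambda(a,b)=2^b\,(b^{K_0}/a)^{\psi(b)}\,\mathbf 1_{\{b>H\}}.
\]
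Let $b>H$, and put $k=m-p_r$. By \eqref{e:level}, $\psi(b)-\psi(b+v_r)\le k$. Since $b^{K_0}\le a$, reaction $r$ multiplies $\Lambda$ by at most
\[
2^{v_r}(a/b^{K_0})^k\bigl(1+C|v_r|/b+C/a\bigr).
\]
We estimate $\L\Lambda/\Lambda$, using $\lambda_{r^\dagger}\ge ca^m$. The reaction $r^\dagger$ contributes at most $-\lambda_{r^\dagger}/3$. The upward reactions of $\Re^*$ contribute at most $\lambda_{r^\dagger}/8$, and the remaining ones of $\Re^*$ at most $Ca^{m-1}b^{K_0}$. A reaction with $k\ge1$ has rate at most $Ca^{m-k}b^{K_0-1}$, so it contributes at most $Ca^m/b$. Hence, for large $H$ and $n$,
\[
\L\Lambda\le-ca^m\Lambda\le-c\,2^ba^{-\phi(b)}\qquad(b>H).
\]
For $b\le H$, \eqref{e:level} gives $\L\Lambda\le Ca^{-\phi(b)}$. As $\Lambda$ is nonnegative and vanishes at the initial state, Dynkin's formula, applied after localization, gives $\sum_{b>H}2^bt(b)\le C\sum_{b\le H}t(b)$.
\end{proof}

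\begin{lemma}\label{l:support}
Suppose that the experiment is tight or that only finitely many heights are raised. Then
\begin{equation}\label{e:flows}
\sum_{\ell(e)<0}J(e)=o(\Theta),\qquad\sum_{\ell(e)=0}J(e)=O(\Theta),\qquad\E|\Delta|=O(1+\Theta).
\end{equation}
Suppose also that $\Theta\to\infty$. Pass to a subsequence along which each $t(b)/\Theta$ converges, and let $U$ be the set of heights with a positive limit. If $e$ is open and sustained and $e^-\in U$, then $e^+\in U$.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{e:rate} and $b\le\log^2a$. The second is clear in the tight case. Otherwise all but finitely many edges of level zero belong to $\Re^*$, and these have $q_r\le q^*$. The third follows because $a+f(b)$ changes only along edges of level at most zero.

We prove the last claim by downward induction on $j=\ell(e)\ge0$. Suppose that $e^+\notin U$, and let $D$ be the component of $e^+$ in the graph of edges of level greater than $j$. It is strongly connected by Lemma~\ref{l:cycles}, so $D\cap U=\emptyset$ by induction. Since $D$ is finite or the experiment is tight,
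\[
\sum_{b\in D}t(b)(1+b)^{K_0}=o(\Theta).
\]
Apply Dynkin's formula to $\mathbf 1_D(b)(a+f(b))^{-j}$, which takes values in $[0,1]$. Edges of level greater than $j$ leave this function unchanged. By \eqref{e:rate}, the other edges starting in $D$ contribute $o(\Theta)$. Edges starting outside $D$ contribute nonnegative terms, and $e$ contributes at least $c\,t(e^-)$. So $t(e^-)=o(\Theta)$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{p:drift}}
The kinetics is fixed, so every edge is sustained. If all reactions with source $y^*$ are vertical, they are downward by \eqref{e:top}. The upward reactions of $\Re^*$ then have $q_r<q^*$, and every experiment is tight by Lemma~\ref{l:tight}. Otherwise we are not in the ladder case, and finitely many heights are raised. Either way Lemma~\ref{l:support} applies. We claim that, for any experiment with this kinetics,
\begin{equation}\label{e:claim}
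\Theta\to\infty\quad\Longrightarrow\quad\E\Delta\to-\infty\ \text{ along a subsequence.}
\end{equation}
Take the subsequence and the set $U$ of Lemma~\ref{l:support}. No open edge leaves $U$.

\smallskip\noindent\emph{The set $U$ is a union of sinks.}
Let $e$ be an open edge from $U$, and let $D$ be the set of heights reachable from $e^+$ by open walks. The flow out of $D$ is $o(\Theta)$ by \eqref{e:flows}, and by balance so is the flow into $D$. But $J(e)\ge c\Theta$. Hence $e^-\in D$, which proves the assertion.

\smallskip\noindent\emph{If the axis is repelling, $U$ is finite.}
Let $h(a,b)=\min(1,2^{H-b})$ with $H$ large. Clearly $\L h\le0$ for $b\le H$. For $H<b\le\log^2a$, the downward reactions have total rate at most $C(1/b+b^{K_0}/a)$ times the rate of some upward reaction of $\Re^*$. So $\L h\le-ca^m2^{-b}$ there. Dynkin's formula gives $t(b)\le C2^b$ for $b>H$, and thus $U\subset[0,H]$.

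\smallskip\noindent\emph{The drift.}
As there is no pump, $U$ contains no open closed walk of positive displacement. Take $g$ from Lemma~\ref{l:potential}, and set $g=f$ off $U$. The positive terms in \eqref{e:telescope} sum to $o(\Theta)$, as the following cases show.
\begin{itemize}
\item Edges of negative level carry flow $o(\Theta)$. By balance, so do the edges entering $U$.
\item Open edges in $U$ have $\delta_g\le0$.
\item Edges of positive level with both ends outside $U$ have $\delta_g=0$.
\item Each edge of level zero with both ends outside $U$ carries flow $o(\Theta)$. In the tight case so do all of them together. Otherwise all but finitely many are $\Re^*$-edges between unraised heights, and have $\delta_g=u_r\le0$.
\end{itemize}
If $U\ne\emptyset$, it contains a sink. This sink is not neutral, so it has an open closed walk of negative displacement. Some edge of this walk contributes at most $-c\Theta$ to \eqref{e:telescope}. If $U=\emptyset$, the experiment is not tight. Then $g$ has finite support, and some reaction $r$ with source $y^*$ has $u_r<0$. For a large fixed $H$, the edges $(b,r)$ with $b>H$ contribute at most $-c\sum_{b>H}t(b)(1+b)^{q^*}\sim-c\Theta$. This proves \eqref{e:claim}.

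\smallskip\noindent\emph{Choice of $L$.}
Suppose that no $L$ gives $\E\Delta\le-1$ for all large $n$. Then there is an experiment made of the exit times in the statement, with $L\to\infty$, $n\ge2L$ and $\E\Delta>-1$. By \eqref{e:claim}, $\Theta$ is bounded. The probability of exiting through $b>\log^2a$ therefore tends to zero. In the tight case this follows from \eqref{e:cap}. Otherwise it follows from \eqref{e:flows}, because such an exit requires at least $c\log^2n$ jumps of level at most zero. Hence $\E|\Delta|\ge L/2\to\infty$, contradicting \eqref{e:flows}.

Fix a suitable $L$. Then $\Delta$ is bounded, so $\Theta$ is bounded by \eqref{e:claim}. Levels are bounded too, and \eqref{e:rate} gives $\sum_eJ(e)\le n^C$.\qed

\subsection{Proof of Proposition~\ref{p:pump}}
Let $\Gamma$ be a pump. Collapse each of its cells to a point and keep the edges of level zero. The resulting graph is strongly connected. It has a closed walk, and hence a simple cycle $\gamma$, over which $\delta_f$ has positive sum. We \emph{select} one edge of level zero from each cell of $\Gamma$, so that the edges of $\gamma$ are selected and the selected edges lead from every cell to $\gamma$.

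If $\Gamma$ is infinite we choose more carefully. By Lemma~\ref{l:stop} and strong connectivity, $\Re^*$ then has a reaction with $v_r\neq0$. The axis is not repelling, so among these reactions there is a downward one, $r^\dagger$, with the largest $q_r$. First select the edges of a finite forest leading to $\gamma$ from all cells that contain a low height. Each remaining cell is an unraised high height $b$, and there we select $(b,r^\dagger)$.

Define the $n$th kinetics by giving coefficient $1$ to the selected edges and the edges of positive level, and coefficient $1/n$ to everything else. Suppose that $Y$ is positive recurrent for every $n$. Start from a state of $S$ with $a\ge2n$ and a fixed height in $\Gamma$. Let $\sigma$ be the first time that $a<n$, or $b>\log^2a$, or an edge of negative level is used. For large $n$ the class $S$ has a state with $a<n$, so the number of jumps up to $\sigma$ has finite mean. We obtain an experiment whose heights stay in $\Gamma$ before $\sigma$.

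This experiment is tight. If $\Gamma$ is finite, this is trivial. Otherwise Lemma~\ref{l:tight} applies. At large unraised heights, the upward reactions of $\Re^*$ have coefficient $1/n$ and $q_r\le q_{r^\dagger}$. Arbitrarily large raised heights occur only in the ladder case. There $r^\dagger$ has source $y^*$ and coefficient $1$, and the upward reactions of $\Re^*$ have $q_r<q^*$.

By \eqref{e:rate}, exits along edges of negative level contribute at most $Cn^{-1}\sum_bt(b)(1+b)^{K_0}=o(\Theta)$ to $\E X_1(\sigma)$. By \eqref{e:cap}, exits through $b>\log^2a$ also contribute $o(\Theta)$. All other exits have $X_1(\sigma)<n$. Therefore
\begin{equation}\label{e:loss}
\E\Delta\le-n+o(\Theta),
\end{equation}
and $\Theta\to\infty$ by \eqref{e:flows}.

Pass to a subsequence as in Lemma~\ref{l:support}, along which also $J(e)/\Theta\to\bar J(e)$ for all edges of level zero. By tightness $U\ne\emptyset$, and by Lemma~\ref{l:support} it contains a whole cell. So $\bar J$ is positive on some selected edge, while it vanishes on the unselected ones. By tightness, balance passes to the limit: the value of $\bar J$ on the selected edge of a cell is the sum of its values on the selected edges ending in that cell. Thus $\bar J$ is nondecreasing along selected edges. It is then constant on $\gamma$, so no flow enters $\gamma$, and so $\bar J$ vanishes off $\gamma$. Now \eqref{e:telescope} with $g=f$ gives
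\[
\E\Delta/\Theta\longrightarrow\sum_{e\in\gamma}\bar J(e)\delta_f(e)>0,
\]
contradicting \eqref{e:loss}.\qed

\section{Bulk estimate and patching}\label{s:bulk}

We use a sum of exponentials of penalized linear forms, as in \cite{CC}. Its level sets are smoothed versions of the polygons of \cite{CNP}.

\begin{proof}[Proof of Proposition~\ref{p:bulk}]
Choose $0=s_0<\dots<s_k=1$ to include every $s\in[0,1]$ for which $(1,s)$ or $(s,1)$ is orthogonal to the difference of two distinct sources. Put $\tau_i=(s_{i-1}+s_i)/2$ and
\[
V_0(a,b)=a,\qquad V_i(a,b)=(a+s_ib)-(a+s_ib)^{\tau_i}\quad(1\le i\le k).
\]
Let $W$ be the sum of $e^{\theta V}$ over the functions $V_i(a,b)$, $i\le k$, and their mirror images $V_i(b,a)$, $i<k$. Symmetry, the lower bound and (b) are immediate.

For (a), by symmetry let $a\ge b\ge K_0$, with $a$ large, and write $b=a^\beta$. Let $\eta$ be a quarter of the smallest gap $s_i-s_{i-1}$. Call $V_i$ \emph{relevant} if $\beta$ lies in
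\[
I_i=[\tau_i-\eta,\tau_{i+1}+\eta]\cap[0,1],\qquad\text{where }\tau_0=0,\ \tau_{k+1}=1.
\]
We have $V_i-V_{i-1}=(s_i-s_{i-1})b-\rho_i$ with $\rho_i\asymp a^{\tau_i}$. So a $V_i$ that is not relevant lies at least $ca^{\tau_1}$ below $V_{i-1}$ or $V_{i+1}$. Each mirror image lies at least $ca$ below $V_k$. As the rates are polynomial, all these functions contribute $o(W)$ to both $W$ and $\L W$.

Let $V_i$ be relevant, and put $w=(1,s_i)$. Reaction $r$ changes $V_i$ by $(1+o(1))\dtp{w,\zeta_r}$, and in particular not at all if $\dtp{w,\zeta_r}=0$. If $\dtp{w,\zeta_r}>0$, take $r'$ from \eqref{e:endo}. The affine function $\beta\mapsto\dtp{(1,\beta),y_{r'}-y_r}$ is positive at $s_i$, and $I_i$ contains no other $s_j$. So it is bounded below on $I_i$ by some $c>0$. All rates satisfy $\lambda_r\asymp a^{\dtp{(1,\beta),y_r}}$, whence $\lambda_r\le Ca^{-c}\lambda_{r'}$. It follows that $\L e^{\theta V_i}\le-ce^{\theta V_i}$, provided some $\zeta_r$ is not orthogonal to $w$. If all of them are, then $a+s_ib$ is constant on $S$, and only finitely many states of $S$ have $a\ge b$. Summing over the relevant functions proves (a).
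\end{proof}

\section{Three species: simulating a counter machine}\label{s:three}

We write the species as $A,B,C$ and the states as $x=(a,b,c)$. The counts $a,b$ are the counters of a machine and $c$ is its control state.

\subsection{The machine}
A \emph{two-counter machine} has control states $1,\dots,h$, of which $h\geq2$ is the halting state. To each \emph{type} $z\in\{0,1\}^2\times\{1,\dots,h-1\}$ it assigns a nonzero vector $\zeta(z)$ with $z+\zeta(z)\in\Z^2_{\ge0}\times\{1,\dots,h\}$. Its step is
\[
x\mapsto x+\zeta(z(x)),\qquad z(x)=(\min(a,1),\min(b,1),c).
\]
Errors will throw the simulation into arbitrary configurations, so we need a machine that behaves well from all of them. We use the device of restarting with a growing time budget, as in \cite{BBKPT}.

Let $M$ be a register machine started with empty registers, and let it idle in its halting state once there. \emph{Mark} either the halting state, to construct $G_M$, or all the other states, to construct $G_M'$. Exactly one of the following holds: (a) $M$ is in a marked state at all late times, or (b) $M$ is in an unmarked state at all late times. We must produce a network that is robustly stable in case (a) and explosive in case (b).

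\begin{lemma}\label{l:machine}
One can compute a two-counter machine and an integer $\alpha\ge1$ with the following properties. In case \textup{(a)} the machine halts from every configuration $x$ within $O(|x|^\alpha)$ steps. In case \textup{(b)} it has an infinite orbit without repetitions.
\end{lemma}
\begin{proof}
Add registers $t,t'$ to $M$, and let $M'$ repeat the following round.
\begin{enumerate}
\item Empty the registers of $M$, move the content of $t'$ into $t$, and add $1$ to $t$.
\item Run $M$ from its initial state until $t=0$, moving one unit from $t$ to $t'$ for each instruction.
\item Halt if the state reached is marked.
\end{enumerate}
Start $M'$ anywhere, with register sum $\rho$. The current round and the next one take at most $c_0(\rho+1)$ instructions, with $c_0$ computable. Every round after the current one simulates $M$ correctly, for a number of steps that grows by one each time. In case (b), $M'$ therefore runs forever, with unbounded registers, if it begins a round with $t'$ large. In case (a), either the first correct round halts, or its budget is below a constant and $M'$ halts after $O(1)$ further instructions.

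Now use Minsky's encoding \cite{Min}. The registers of $M'$ are the exponents of the first few primes in a number $N\ge1$, whose other prime factors are ignored. Between instructions the counters are $(N,0)$, and the machine halts if it finds $N=0$. An instruction multiplies $N$ by a prime, or tests divisibility and divides. It is executed by two loops, one emptying the first counter into the second and one emptying the second into the first, with bounded ratios. From any configuration $x$ the current instruction thus ends within $O(|x|)$ steps, with $N=O(|x|)$ and $\rho\le\log_2N$. In case (a), at most $c_0\log_2N+O(1)$ instructions follow. Each takes a number of steps linear in the current $N$, and multiplies $N$ by at most the largest prime $P$ used. So any integer $\alpha\ge2+c_0\log_2P$ works. In case (b) we get an unbounded orbit, which has no repetitions.
\end{proof}

\subsection{The network}
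Put $k=\alpha+6$, $D=(k+1)(h+1)$ and $R=2hD$. The network has three groups of reactions. The \emph{simulation} reactions, two for each type $z$, are
\[
z+k|z|e_i\ \to\ z+k|z|e_i+\zeta(z),\qquad i=1,2,
\]
where $e_i$ are the coordinate vectors. Their sources have norm at most $D$. The counters thus serve as catalysts, and give priority to the largest active type. The \emph{draining} reactions are
\begin{gather*}
RA+hC\to(R-2)A+B+hC,\qquad RB+hC\to A+(R-2)B+hC,\\
(R+h)C\to A+B+(R+h-3)C .
\end{gather*}
The \emph{flow} reactions are $0\to A+B+C$ and $0\rightleftharpoons A$, $0\rightleftharpoons B$, $0\rightleftharpoons C$. They make $\Z^3_{\ge0}$ a single communicating class.

\begin{lemma}
This network is strongly endotactic.
\end{lemma}
\begin{proof}
The property is preserved under unions, and the three reversible pairs form a strongly endotactic network. So we may leave these pairs out. All remaining sources lie in the simplex
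\[
\{y\ge0:\ |y|\le R+h,\ \ h(y_1+y_2)\le Ry_3\}.
\]
Its four vertices are the sources of the draining reactions and of $0\to A+B+C$, and the products of these reactions are interior points. Every $w\ne0$ is maximized on the simplex at a vertex, and the reaction at any maximizing vertex has $\dtp{w,\zeta_r}<0$. A simulation source $y$ can lie only on the facets $y_1=0$ and $y_2=0$. If it maximizes $w$, then $w$ is a nonnegative combination of those $-e_i$ with $y_i=0$. A reaction cannot decrease such a coordinate, so $\dtp{w,\zeta_r}\le0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:three}}
Fix an admissible kinetics. Call a jump from $x$ \emph{regular} if $1\le c<h$ and it is a simulation reaction of type $z(x)$, or if $c\ge h$ and it is a draining reaction. We claim that, for $c\ge1$ and $|x|$ large,
\begin{equation}\label{e:error}
\mathbb P_x(\text{the next jump is irregular})=O(|x|^{-\alpha-4}),\qquad1/\lambda(x)=O(|x|^{-k}).
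\end{equation}
Let $1\le c<h$ and $z=z(x)$. The draining reactions are inactive. The reaction of type $z$ catalyzed by the larger counter has rate at least a constant times $|x|^{k|z|}$. Any other active type $z'$ satisfies $z'\le z$ and $|z'|\le|z|-1$. Its rate, like that of the flow reactions, is $O(|x|^{k(|z|-1)+2})$. If instead $c\ge h$, one draining reaction has rate at least a constant times $|x|^R$. All non-draining rates are $O(|x|^D)$, and $R-D\ge k$. This proves \eqref{e:error}. The point is that these error probabilities are summable over \emph{all} states, even with the weight $|x|^\alpha$.

\smallskip\noindent\emph{Case (b).}
Start far along the infinite orbit. Its states are distinct, so by \eqref{e:error} the jump chain follows it forever with positive probability, and the mean holding times along it have a finite sum. Hence $X$ explodes with positive probability. By irreducibility this is so from every state.

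\smallskip\noindent\emph{Case (a).}
Regular jumps follow the machine until it halts. From then on they keep $c\ge h$ and each lowers $|x|$ by one. So a run of regular jumps from $x$ has length $O(|x|^\alpha)$ and visits no state twice.

An \emph{error} is an irregular jump, followed, if it lands in $\{c=0\}$, by the jumps until $c\ge1$ again. On $\{c=0\}$ only the flow reactions are active, and the number of inflow jumps before leaving is dominated by a geometric variable. An error from $x$ therefore takes $O(|x|)$ jumps on average, and ends at a state $\xi$ with $\E|\xi|^\alpha=O(|x|^\alpha)$. The same bounds cover an initial stay in $\{c=0\}$.

Let $F=\{|x|\le N_0\}$. Cut the trajectory into phases, each made of regular jumps until $F$ is hit or one error has been completed. Let $\xi$ be the end of the error, and put $\xi=0$ if $F$ is hit first. Since no state is repeated before the error, \eqref{e:error} gives, from every starting point,
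\[
\E|\xi|^\alpha\le\sum_{|x|>N_0}O(|x|^{-\alpha-4}|x|^\alpha)\le\tfrac12
\]
for large $N_0$. In particular, each phase fails to reach $F$ with probability at most $1/2$. A phase started at $x$ takes $O(|x|^\alpha)$ jumps on average. So the mean number of jumps from $x$ to $F$ is $O(|x|^\alpha+\sum_j2^{-j})<\infty$, and $Y$ is positive recurrent.\qed

\section{Bimolecular networks in any dimension}\label{s:bi}

The idea of Theorem~\ref{t:bi} is that a bimolecular reaction of higher order than every degradation has only abundant reactants, so discreteness cannot switch it off. To choose directions we use the affine approximation lemma of \cite[Section~2]{OAI}, as do \cite{CC,PDZL}. We state its uniform version, taken there with the interval $[-1,0]$ and $h=1/N$.

\begin{lemma}[\cite{OAI}]\label{l:affine}
Let $E:[0,1]^d\to(0,\infty)$ be any function. There are finitely many vectors $w_j\in[0,1]^d$ and real offsets $c_j(N)$ with the following property for all large $N$. If $z=(N^{t_1},\dots,N^{t_d})$ with $t\in[0,1]^d$, and $j$ attains the maximum in
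\[
F(z)=\max_j\bigl(\dtp{w_j,z}-c_j(N)\bigr),
\]
then $\|t-w_j\|_\infty<E(w_j)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:bi}]
Let $\varepsilon=1/(48d)$. Choose $E(w)\le\varepsilon$ so small that $\|t-w\|_\infty<E(w)$ implies $\dtp{t,y-y'}\ge\frac12\dtp{w,y-y'}$ for all $y,y'\in\Z^d_{\ge0}$ of norm at most $2$ with $\dtp{w,y-y'}>0$. If $j$ attains the maximum at $z\in[1,N]^d$, then for such $y,y'$
\begin{equation}\label{e:order}
\dtp{w_j,y}>\dtp{w_j,y'}\quad\Longrightarrow\quad z^y\ge N^cz^{y'}.
\end{equation}

Put $Q=\log^2N$, $\hat x=x+(Q,\dots,Q)$ and
\[
\Psi(x)=\int_{\R^d}e^{F(z)-2|z-\hat x|}\,dz .
\]
Since $F$ is $1$-Lipschitz, $\Psi(x)\asymp e^{F(\hat x)}$, and the region $|z-\hat x|\ge Q-1$ contributes $O(e^{-Q/2}\Psi(x))$. Partition $\R^d$ into measurable sets $P_j$ on which $j$ attains the maximum, and let $\Psi_j(x)$ be the integral over $P_j$. As $\Psi$ is a convolution, $\nabla\Psi=\sum_jw_j\Psi_j$. Hence
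\begin{equation}\label{e:LPsi}
\L\Psi(x)=\sum_j\sum_r\lambda_r(x)\dtp{w_j,\zeta_r}\int_0^1\Psi_j(x+s\zeta_r)\,ds,
\end{equation}
and each integral is $\asymp\Psi_j(x)$.

Let $N/8\le|x|\le N/2$. The indices $j$ for which $P_j$ has no point with $|z-\hat x|<Q-1$ contribute $o(\Psi)$ to both $\Psi$ and $\L\Psi$. For any other $j$, take such a point $z$ and write $w=w_j$. Then $z\in[1,N]^d$, $z\ge x$ and $w\neq0$. Every rate satisfies $\lambda_r(x)\le Cz^{y_r}$. If species $i$ has positive weight in $w$, then $z_i\ge N^c$ by \eqref{e:order}, and so $x_i\sim z_i$. Thus $\lambda_r(x)\asymp z^{y_r}$ whenever all reactants of $r$ have positive weight.

Suppose that $\dtp{w,\zeta_r}>0$. We claim that \eqref{e:endo} holds with a reaction $r'$ all of whose reactants have positive weight. Let $S_i$ be a species of maximal weight $\omega$. If $\dtp{w,y_r}<\omega$, take $S_i\to0$. Otherwise any $r'$ satisfying \eqref{e:endo} has $\dtp{w,y_{r'}}>\omega$. It has at most two reactant molecules, each of weight at most $\omega$, so both weights are positive. This proves the claim, and \eqref{e:order} gives $\lambda_r\le CN^{-c}\lambda_{r'}$. Since $S_i\to0$ is active, the index $j$ contributes at most $-c\Psi_j$ to \eqref{e:LPsi}. We conclude that $\L\Psi\le-c\Psi$ on the shell $N/8\le|x|\le N/2$.

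Given a large $x$, take $N=4|x|$ and let $\sigma$ be the exit time from this shell. By concavity $\L\log\Psi\le-c$ there. So $\E_x\sigma=O(N)$, and the mean number of jumps is $O(N^3)$. On $[1,N]^d$, the $i$th partial derivative of $|z|-F(z)$ lies in $[0,1]$, and is at most $2\varepsilon$ when $z_i\ge N^{1-\varepsilon}$. This function therefore varies by at most $3d\varepsilon N=N/16$ on the cube. Optional stopping for $\Psi$ gives $\mathbb P_x(|X(\sigma)|>N/2)\le Ce^{-3N/16}$. With $W(x)=e^{|x|/2}=e^{N/8}$ we obtain
\[
\E_xW(X(\sigma))\le e^{N/16}+Ce^{-3N/16}e^{N/4}\le\tfrac12W(x),
\]
and Lemma~\ref{l:foster} applies.
\end{proof}

\section{Notation table}
The table lists the notation used for two species.
\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Notation}&\textbf{Definition}\\\hline
$(p_r,q_r)$, $(u_r,v_r)$&source and reaction vector of $r$\\
$m$, $\Re^*$&$\max_rp_r$, and the reactions attaining it\\
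$y^*=(m,q^*)$&lexicographically largest source\\
$\HH$&heights shared by infinitely many states of $S$\\
$\ell(e)$&$\phi(b)+p_r$, the level of $e=(b,r)$\\
$\delta_g(e)$&$u_r+g(e^+)-g(e^-)$\\
$J(e)$&mean number of jumps along $e$ up to $\sigma$\\
$t(b)$, $\Theta$&$\sum_aT(a,b)a^{-\phi(b)}$ and $\sum_bt(b)(1+b)^{q^*}$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{AACLM} A.~Agazzi, D.~F.~Anderson, D.~Cappelletti, L.~Laurence and J.~C.~Mattingly. A proof of the chemical recurrence conjecture in two dimensions. arXiv:2611.31221, 2026.
\bibitem{AL} A.~Agazzi and L.~Laurence. Bulk stability of bimolecular stochastic chemical reaction networks. arXiv:2610.31550, 2026.
\bibitem{AM} A.~Agazzi and J.~C.~Mattingly. Seemingly stable chemical kinetics can be stable, marginally stable, or unstable. \emph{Commun. Math. Sci.} 18, 2020.
\bibitem{ACKN} D.~F.~Anderson, D.~Cappelletti, J.~Kim and T.~D.~Nguyen. Tier structure of strongly endotactic reaction networks. \emph{Stochastic Process. Appl.} 130, 2020.
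\bibitem{AK} D.~F.~Anderson and J.~Kim. Some network conditions for positive recurrence of stochastically modeled reaction networks. \emph{SIAM J. Appl. Math.} 78, 2018.
\bibitem{BBKPT} V.~D.~Blondel, O.~Bournez, P.~Koiran, C.~H.~Papadimitriou and J.~N.~Tsitsiklis. Deciding stability and mortality of piecewise affine dynamical systems. \emph{Theoret. Comput. Sci.} 255, 2001.
\bibitem{CC} D.~Cappelletti and G.~Cuniberti. Positive recurrence of weakly reversible stochastic reaction networks with mass-action kinetics. arXiv:2611.32819, 2026.
\bibitem{CNP} G.~Craciun, F.~Nazarov and C.~Pantea. Persistence and permanence of mass-action and power-law dynamical systems. \emph{SIAM J. Appl. Math.} 73, 2013.
\bibitem{FMM} G.~Fayolle, V.~A.~Malyshev and M.~V.~Menshikov. \emph{Topics in the Constructive Theory of Countable Markov Chains}. Cambridge University Press, 1995.
\bibitem{FHY} A.~Finkel, S.~Haddad and L.~Ye. About decisiveness of dynamic probabilistic models. arXiv:2305.19564, 2023.
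\bibitem{FW} M.~I.~Freidlin and A.~D.~Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, second edition, 1998.
\bibitem{Gam} D.~Gamarnik. On deciding stability of constrained homogeneous random walks and queueing systems. \emph{Math. Oper. Res.} 27, 2002.
\bibitem{GMS} M.~Gopalkrishnan, E.~Miller and A.~Shiu. A geometric approach to the global attractor conjecture. \emph{SIAM J. Appl. Dyn. Syst.} 13, 2014.
\bibitem{Min} M.~L.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{OAI} OpenAI. Boundedness and persistence of weakly reversible mass-action systems. Preprint, github.com/openai/math, September 2026.
\bibitem{PDZL} S.~Peng, C.~Deng, Y.~Zou and R.~Li. Weakly reversible stochastic mass-action systems are positive recurrent. arXiv:2611.36789, 2026.
\bibitem{SCWB} D.~Soloveichik, M.~Cook, E.~Winfree and J.~Bruck. Computation with finite stochastic chemical reaction networks. \emph{Nat. Comput.} 7, 2008.
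\bibitem{WX} C.~Wiuf and C.~Xu. Classification and threshold dynamics of stochastic reaction networks. arXiv:2012.07954, 2020.
\bibitem{Xu} C.~Xu. Exponential ergodicity of first order endotactic stochastic reaction systems. arXiv:2601.00176, 2026.
\end{thebibliography}
\end{document}
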